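\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbf C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dlog}{d\log}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\it Proof:\/}}{\ Q.E.D.\par\medskip}

\begin{document}

\title{The Failure of Generic Torelli for\\ Toric Calabi-Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reflexive polyhedron determines a family of Calabi-Yau hypersurfaces
in a toric variety. In several classical cases, the very general member
of the family is known to be determined by its polarized integral Hodge
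structure. We show that this is false in general, even up to birational
equivalence. For each even $r\ge2$ and each sufficiently large odd
dimension, we construct such a family of smooth, simply connected
hypersurfaces with $r+1$ moduli, in which the Hodge structure of a very
general member is shared by $\binom{r}{r/2}$ mutually non-birational
members. The construction uses two inequivalent binary codes with
isomorphic Cayley graphs.
\end{abstract}

\section{The Torelli problem}

The periods of a Calabi-Yau manifold $X$ of dimension $d$ determine its
complex structure locally in the moduli space. The Torelli problem asks
whether they do so globally. Birational models of one threefold can be
deformation equivalent without being isomorphic, and Szendr\H oi
\cite{Sz1} used this to show that the question is best posed birationally:
if two members of a family have isomorphic polarized Hodge structures on
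$H^d(X,\Z)$, must they be birational?\footnote{As usual, torsion is
discarded when we speak of the Hodge structure on $H^d(X,\Z)$.}
We say that {\em generic Torelli} holds for the family if the answer is
yes for its very general member.

The best known supply of Calabi-Yau manifolds consists of the
anticanonical hypersurfaces in toric varieties which Batyrev \cite{Bat}
associated to reflexive polyhedra. For these families the results on
generic Torelli have been positive. Calabi-Yau hypersurfaces in
projective space were among the exceptions to Donagi's theorem \cite{Don},
but Voisin settled the case of the quintic threefold \cite{V1}, and later
that of all sufficiently large dimensions \cite{V2}. Usui \cite{Us}
proved the theorem for the mirror quintic. Hayama and Kanazawa \cite{HK}
extended this to one-parameter families of threefolds with a single point
of maximally unipotent monodromy, and Chen and Deng \cite{CD} have studied
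the degree of the period map for toric families with two parameters.

Other constructions have given negative results. Aspinwall and Morrison
\cite{AM} found a family of multiply connected threefolds whose variation
of rational Hodge structure has a symmetry not shared by the family itself
\cite{Sz2}. Addington and Tighe \cite{AT} showed, however, that the
integral Hodge structure tells those threefolds apart. A counterexample
over $\Z$ is provided by intersections of two Grassmannians in
$\mathbb P^9$, as shown by Ottem and Rennemo \cite{OR} and by Borisov,
C\u ald\u araru and Perry \cite{BCP}. As far as we know, it has remained
open whether generic Torelli holds for all of Batyrev's families.

We prove here that it does not, and that there is no bound on the extent
to which it can fail. For every even $r\ge2$ we construct a reflexive
polyhedron whose hypersurfaces $X_q$ depend on parameters
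$q=(q_0,q_1,\dots,q_r)$. They are smooth and simply connected, they lie in
a smooth projective toric variety, and the $q_j$ account for all of their
deformations. The polarized integral Hodge structure of $X_q$ is unchanged
by every permutation of $q_1,\dots,q_r$. Yet for very general $q$, these
permutations produce $\binom r{r/2}$ different birational classes. Our
examples have large odd dimension; we do not address the case of threefolds.

The examples are abelian covers of one fixed hypersurface. In this
respect the method belongs to the tradition of Sunada \cite{Su}, and of
its integral refinements by Prasad \cite{Pr} and by Arapura, Katz,
McReynolds and Solapurkar \cite{AKMS}. Here we must also preserve the
intersection form, and we must control a crepant compactification of the
cover. In place of a Gassmann triple we use a non-linear bijection between
covering groups, which matches the vanishing cycles of two covers one for one.

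\section{Codes}

We begin with the finite combinatorics. Let $B=\F_2^3\times\F_2^3$, and
consider the two functions
\[Q^+(x,z)=x\cdot z,\qquad Q^-(x,z)=x\cdot z+x_1x_2x_3\]
on $B$. Put $p(x)=(x_2x_3,x_1x_3,x_1x_2)$, and define an involution of the
set $B$ by $\alpha(x,z)=(x,z+p(x))$. Expanding both sides shows that
\[(x+y)\cdot(p(x)+p(y))=(x_1+y_1)(x_2+y_2)(x_3+y_3),\]
and hence that
\begin{equation}\label{cayley}
Q^-(\alpha(g)+\alpha(h))=Q^+(g+h)\qquad\text{for all }g,h\in B.
\end{equation}
Thus $\alpha$ is an isomorphism between the Cayley graphs of $B$ defined by
the sets $S^\pm=\{Q^\pm=1\}$, each of which has $28$ elements. No
{\em linear} automorphism takes $S^+$ to $S^-$, since the two functions
have different degrees.\footnote{That $\F_2^6$ has such pairs of Cayley
graphs was discovered by Nowitz \cite{No}. For examples arising in this
way from bent functions, see Leopardi \cite{Le}.}

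Evaluating the linear forms $c\in\Hom(B,\F_2)$ at the points of $S^\pm$
gives a code $C^\pm\subset\F_2^{28}$. We write $\wt(c)$ for the number of
non-zero entries of a word. In the group algebra $\Q[B]$, consider the
elements
\[A^\pm=\sum_{g\in S^\pm}g,\qquad
\epsilon_c=2^{-6}\sum_{g\in B}(-1)^{c(g)}g.\]
Then $A^\pm\epsilon_c=(28-2\wt(c))\,\epsilon_c$, the weight being taken in
$C^\pm$. Equation \eqref{cayley} says that the linear extension of
$\alpha$ to $\Q[B]$ intertwines multiplication by $A^+$ with multiplication
by $A^-$.

\begin{lemma}\label{codes}
Each non-zero linear form gives a word of weight $12$ or $16$ in both
codes, so each code is identified with the character group of $B$.
There is no weight-preserving linear isomorphism $C^+\to C^-$.
\end{lemma}

\begin{pf}
We have $\sum_g(-1)^{Q^+(g)+c(g)}=\pm8$ for every $c$. So for $c\ne0$ the
eigenvalue of $A^+$ on $\epsilon_c$ is $\pm4$. The operator $A^-$ has the
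same spectrum, and $\epsilon_0$ accounts for its eigenvalue $28$. This
proves the first statement. The weights determine the Fourier transform of
the characteristic function of $S^\pm$. The transpose of a
weight-preserving isomorphism would therefore be a linear automorphism of
$B$ matching $S^-$ with $S^+$.
\end{pf}

\section{Hypersurfaces}

We now build a reflexive polyhedron from a sequence
$\bC=(C_1,\dots,C_r)$, where $r\ge2$ is even and each $C_j$ is $C^+$ or
$C^-$. We also allow the sequence in which every $C_j$ is zero, and we
mark the objects attached to it with a bar.

Let $n\ge34$ be an even integer, to be specified below, and let $m\ge rn$
be odd. Put
\[n_0=m,\qquad n_1=\dots=n_r=n,\qquad C_0=0.\]
We regard a word of $C_j$ as a vector of $0$'s and $1$'s supported in the
first $28$ coordinates of $\Z^{n_j-1}$, and set
\[M_j=\Z^{n_j-1}+\tfrac12C_j,\qquad M=M_0\oplus\dots\oplus M_r,\qquad
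N=\Hom(M,\Z).\]
The rank of $M$ is $d+1$, where $d=r(n-1)+m-2$ is odd. Let
$e_{j,1},\dots,e_{j,n_j-1}$ be the standard basis of $\Z^{n_j-1}$, and let
$e_{j,n_j}$ be minus their sum. Our polyhedron $P\subset M_\R$ is the
convex hull of all the $e_{j,i}$. Its proper faces are the simplices
obtained by omitting at least one $e_{j,i}$ for each $j$. The vertices of
such a face form part of a basis of $\bar M=\bigoplus\Z^{n_j-1}$.

The polar polyhedron $P^\circ$ is a product of simplices $P_j^\circ$. In
the coordinates $a_i=\langle v,e_{j,i}\rangle+1$ we have
\[P_j^\circ=\{a\in\R_{\ge0}^{n_j}\ |\ a_1+\dots+a_{n_j}=n_j\}.\]
Since all weights are even, the lattice points are the integer vectors $a$
with $c\cdot a$ even for all $c\in C_j$. The vertices satisfy this
condition, so $P$ is reflexive.

The only lattice points of $P$ are its vertices and the origin. To see
this, write a lattice point as $\sum\lambda_{j,i}e_{j,i}$ with
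$\lambda_{j,i}\ge0$ and $\sum\lambda_{j,i}\le1$, where for each $j$ some
$\lambda_{j,i}$ vanishes. If its class $c$ in $M_j/\bar M_j=C_j$ were
non-zero, then $\lambda_{j,i}$ would lie in $\frac12+\Z$ either on the
whole support of $c$ or on the whole complement of the support. Both sets
have at least $12$ elements, so this is impossible. It follows that all
the $\lambda_{j,i}$ are integers.

To obtain a smooth ambient variety we use two facts about regular
unimodular triangulations. First, every lattice polytope has a positive
integer multiple which admits one (Knudsen, Mumford and Waterman
\cite{KKMS}). Second, their existence is preserved by positive integer
multiples, by products, and by passing from a polytope $\Pi$ to
\[\{(x,t)\ |\ x\in\Pi,\ 0\le t\le\ell(x)\},\]
where $\ell$ is an integral affine function which is non-negative on $\Pi$
(see \cite[\S\S2, 4]{HPPS}).

For $j\ge1$, the projection of $P_j^\circ$ to the coordinates
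$a_1,\dots,a_{28}$ is $n/2$ times a lattice simplex which depends only on
$C_j$. We fix $n$ so that this projection has a regular unimodular
triangulation for each of the three codes $C^+$, $C^-$ and $0$. Restoring
the coordinates $a_{29},\dots,a_{n-1}$ one at a time gives such a
triangulation of $P_j^\circ$. The simplex $P_0^\circ$ is a multiple of a
unimodular simplex. So $P^\circ$ has a regular unimodular triangulation,
and the cones over its boundary simplices form the fan of a smooth
projective toric variety $V$. Any such triangulation will do. The toric
divisors $D_v$ of $V$ are indexed by the lattice points $v$ in the boundary
of $P^\circ$.

Let $T=\Hom(M,\C^*)$, and denote its characters by $\chi^e$ for $e\in M$.
For $q\in(\C^*)^{r+1}$ put
\[y_{j,i}=\chi^{e_{j,i}}\quad(i<n_j),\qquad
y_{j,n_j}=q_j\,\chi^{e_{j,n_j}},\]
so that $\prod_iy_{j,i}=q_j$. Define
\[W_j=\sum_iy_{j,i},\qquad W=W_0+\dots+W_r,\qquad Z_q=\{W=1\}\subset T.\]
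Let $X_q=X(\bC)_q$ be the closure of $Z_q$ in $V$. Up to translation by
$T$, this is the general hypersurface with Newton polyhedron $P$.

The critical points of $W$ are non-degenerate, and are given by
$y_{j,i}=\eta_j$ with $\eta_j^{n_j}=q_j$. Let $U\subset(\C^*)^{r+1}$ be
the Zariski-open set on which none of the critical values $\sum n_j\eta_j$
equals $1$. For $q\in U$ the hypersurface $X_q$ is a smooth anticanonical
divisor, transverse to all torus orbits. Thus $K_{X_q}$ is trivial, and
$H^i(\cO_{X_q})=0$ for $0<i<d$.

Because $P$ has no boundary lattice points other than vertices, Batyrev's
formula \cite{Bat} gives $h^{d-1,1}(X_q)=r+1$, and all deformations come
from varying the equation. The $q_j$ are coordinates on the simplified
moduli space of Aspinwall, Greene and Morrison \cite[\S3]{AGM}, whose
tangent space at a general point is in this case all of $H^{d-1,1}(X_q)$.
So our family is locally complete at its general point.

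The Laurent polynomial $W$ is convenient and non-degenerate, and so has no
singularities at infinity. We will use the standard consequences of this,
for which see \cite{DS}, \cite{Ph} and \cite[\S3]{Ir}. In particular, $W$
is a locally trivial fibration away from its critical values. Moreover,
$T$ is obtained from $Z_q$ up to homotopy by attaching cells of dimension
$d+1$, namely the Lefschetz thimbles over a distinguished system of paths.
Their boundaries are the {\em vanishing cycles}.

\begin{lemma}\label{top}
Let $q\in U$, and write $X=X_q$, $Z=Z_q$.
\begin{enumerate}
\item The divisor $D_v\cap X$ is empty if $v$ is interior to a facet of
$P^\circ$, and is irreducible otherwise.
\item $X$ is simply connected, and these divisors span $\Pic(X)\otimes\Q$.
\item For $k\ne d$, the group $H^k(X,\Q)$ vanishes if $k$ is odd, and has
type $(k/2,k/2)$ if $k$ is even.
\item The vanishing cycles span $H_d(X,\Q)$.
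\end{enumerate}
\end{lemma}

\begin{pf}
In a boundary orbit of $V$, the hypersurface is defined by the sum of those
$y_{j,i}$ which belong to some proper face of $P$. Suppose that this face
has $s+1$ vertices. Since $M\subset\frac12\bar M$, the corresponding
stratum of $X$ is the quotient by a finite group of the product of a torus
with
\[\{1+z_1^2+\dots+z_s^2=0\}\subset(\C^*)^s.\]
The stratum is thus empty for $s=0$, and irreducible for $s\ge2$. For
$s=1$ it is irreducible because the edges of $P$ have lattice length one.
This proves (1). We also see that the compactly supported cohomology of
each stratum is of Hodge-Tate type. The same then holds for
$H^*(X\setminus Z)$.

The group $\pi_1(X)$ is a quotient of $\pi_1(Z)=\pi_1(T)=N$, in which $v$
becomes trivial whenever $D_v$ meets $X$. This applies to every lattice
point of $P^\circ$ having a vertex of some $P_j^\circ$ as one of its
components. The differences of these points generate $N$, since each
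$P_j^\circ$ contains a unimodular simplex of full dimension. So $X$ is
simply connected. The group $H^2(Z,\Q)=H^2(T,\Q)$ has weight $4$, so
$H^2(X,\Q)$ restricts to zero on $Z$. This proves (2).

Now consider the exact sequence
$H^k_c(Z)\to H^k(X)\to H^k(X\setminus Z)$. For $k>d$ the first term is
a Tate twist of $H_{2d-k}(Z)=H_{2d-k}(T)$, so it too is of Hodge-Tate type.
Together with Poincar\'e duality, this gives (3). For $k=d$ the second map
is zero because $d$ is odd, and so $H_d(Z,\Q)\to H_d(X,\Q)$ is onto. The
vanishing cycles span the kernel of $H_d(Z,\Q)\to H_d(T,\Q)$, and
$H_d(T,\Q)$ has even weight. This gives (4).
\end{pf}

By (3), all of $H^d(X,\Q)$ is primitive for every ample class, so the
intersection form polarizes it. We will work with the homology lattice
\[L(X)=H_d(X,\Z)/\text{torsion},\]
which is identified with the cohomology lattice by Poincar\'e duality.

\section{Vanishing cycles}

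The covering $Z_q\to\bar Z_q$ is Galois, with group
\[G=\Hom(M/\bar M,\C^*)=B^r,\]
and $G$ acts on $X_q$. Since it is a $2$-group, the eigenspace
decomposition of $L(X_q)$ is available only after inverting $2$. In this
section we describe the lattice at the prime $2$. The odd integer $m$ was
included in the construction for this purpose.

Choose the $q_j$ to be real, positive, and so small that
$\sum n_jq_j^{1/n_j}<1$. All critical values of $W$ then lie in the open
unit disc. Let $u_j$ be the monodromy obtained by letting $q_j$ run once
around a circle centered at $0$; these operators commute with each other
and with $G$. The intersection of $Z_q$ with the positive real locus
$\Hom(M,\R_{>0})$ is a $d$-sphere. We orient it, and denote its class by
$\delta$.

\begin{lemma}\label{odd}
The subgroup
\[\Lambda=\Z[G][u_0^{\pm1},\dots,u_r^{\pm1}]\cdot\delta\]
has finite odd index in $L(X_q)$.
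\end{lemma}

\begin{pf}
Let $\Theta=H_{d+1}(T,Z_q;\Z)$ be the lattice of thimbles. Since there are
no critical values with $\Re W\ge1$, we may replace $Z_q$ here by
$\{\Re W\gg0\}$. The K\"unneth (or Thom-Sebastiani) isomorphism then gives
\[\Theta=\Theta_0\otimes\dots\otimes\Theta_r,\qquad
\Theta_j=H_{n_j-1}(T_j,\{\Re W_j\gg0\};\Z),\]
where $T_j=\Hom(M_j,\C^*)$.\footnote{These lattices are the mirror
counterparts of equivariant $K$-groups of projective spaces; compare
Iritani \cite{Ir}. We compute directly the little that we need.}
Let $\tau$ be the monodromy of $\Theta$ as the value of $W$ goes around the
unit circle. It is obtained by rotating the half-plane, and so
$\tau=\tau_0\otimes\dots\otimes\tau_r$.

We first find a basis of $\Theta_j$. The function $W_j$ has $n_j$ critical
values, evenly spaced on a circle. Over each of them the critical points
form one free orbit of the covering group. The positive real locus
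$\Gamma_j\subset T_j$ is a thimble over the positive critical value. For
$0\le k<n_j$, the class $u_j^k\Gamma_j$ is a thimble over the path which
leaves the $k$th critical value radially, and returns to the positive axis
along a large circle. These paths form a distinguished system. Hence the
classes $u_j^k\Gamma_j$ and their translates under the covering group form
a basis of $\Theta_j$. The boundary of $\bigotimes\Gamma_j$ is
$\pm\delta$. Thus $\Lambda$ is the image of $\Theta$ in $L(X_q)$, and it
has finite index by Lemma \ref{top}.

Next we compute $\tau_j$. Multiplying all the $y_{j,i}$ by $e^{i\theta}$
rotates $W_j$ through the angle $\theta$, and $q_j$ through $n_j\theta$.
As $\theta$ runs from $0$ to $2\pi$, this lifts to a closed loop of
translations of $T_j$, because all words have even weight. Therefore
\[\tau_j=u_j^{\pm n_j}.\]
Let $c\in C_j$ have weight $w$, and consider the period
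\[I_c(q_j)=\int_{\Gamma_j}\chi^{c/2}\,e^{-W_j}\,
\dlog y_{j,1}\cdots\dlog y_{j,n_j-1}.\]
Its Mellin transform is $\Gamma(s+\frac12)^w\,\Gamma(s)^{n_j-w}$. Summing
residues, we find
\[I_c=\sum_{k<n_j-w}f_k(q_j)\log^kq_j
 \ +\ q_j^{1/2}\sum_{k<w}g_k(q_j)\log^kq_j,\]
with entire coefficients. In each non-empty sum the top coefficient is
non-zero. So the minimal polynomial of the monodromy of $I_c$ is
$(u-1)^{n_j-w}(u+1)^w$. The $c$-eigenspace of $\Theta_j\otimes\Q$ has
dimension $n_j$, so this is also the minimal polynomial of $u_j$ on that
eigenspace.

We draw two conclusions. Since $n$ is even, $(\tau_j-1)^n=0$ for $j\ge1$.
As $m\ge rn$, the operator $\tau'=\tau_1\otimes\dots\otimes\tau_r$ on
$\Theta'=\Theta_1\otimes\dots\otimes\Theta_r$ satisfies $(\tau'-1)^m=0$.
On the other hand, $\Theta_0=\Z[u_0]/(u_0-1)^m$. If $\F$ is either $\Q$ or
$\F_2$, then $m$ is invertible in $\F$, and so
$\Theta_0\otimes\F\cong\F[\tau_0]/(\tau_0-1)^m$. It follows that
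\begin{equation}\label{coker}
(\Theta\otimes\F)/(\tau-1)\ \cong\
(\Theta'\otimes\F)/(\tau'^{-1}-1)^m\ =\ \Theta'\otimes\F.
\end{equation}
In particular, $\tau-1$ has the same rank over $\F_2$ as over $\Q$.

Finally, let $\gamma_1,\dots,\gamma_\mu$ be a distinguished basis of
thimbles for $W$. Then $\tau$ is the product of the Picard-Lefschetz
transformations
\[\gamma\mapsto\gamma\pm(\partial\gamma\cdot\partial\gamma_i)\,\gamma_i,\]
each taken once. Only the $i$th of these alters the coefficient of
$\gamma_i$. So over any field, a vector is fixed by $\tau$ if and only if
it is fixed by every factor. In other words, the kernel of $\tau-1$ is the
radical of the form $\partial\gamma\cdot\partial\gamma'$. By
\eqref{coker}, this form has the same rank over $\F_2$ as over $\Q$. The
quotient of $\Theta$ by its radical is $\Lambda$, which therefore has odd
discriminant. Its index in $L(X_q)$ must then be odd.
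\end{pf}

\section{Hodge structures}

We now compare two sequences $\bC$ and $\bC'$ with entries in
$\{C^+,C^-\}$, using the same parameter $q\in U$. Write $Z\subset X$ and
$Z'\subset X'$ for the two hypersurfaces. Both $Z$ and $Z'$ are covers of
$\bar Z$ with group $G=B^r$.

It is convenient to have notation which does not refer to a
compactification. For a smooth variety $Y$ of dimension $d$ with a smooth
projective compactification $\widetilde Y$, let $H(Y)$ be the image of
$H_d(Y,\Q)$ in $H_d(\widetilde Y,\Q)$. This is the pure quotient of weight
$-d$ of $H_d(Y,\Q)$, and it carries the intersection form of $Y$. Let
$L(Y)\subset H(Y)$ be the lattice of classes which are integral on
$\widetilde Y$.

A finite \'etale map $Y_1\to Y_2$ extends to a morphism of suitable
compactifications, in which $Y_1$ is the full preimage of $Y_2$. The
push-forward and Gysin maps of this extension are integral, and on cycles
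in the $Y_i$ they are the usual push-forward and transfer. So these two
operations preserve the lattices $L(Y_i)$. Applying this to the identity
map shows that $L(Y)$ is independent of $\widetilde Y$. By Lemma
\ref{top}, $H(Z)=H_d(X,\Q)$ and $L(Z)=L(X)$.

A character of $G$ is a tuple $c=(c_1,\dots,c_r)\in\bigoplus C_j$. It has
a {\em weight vector} $w=(\wt(c_1),\dots,\wt(c_r))$ and an idempotent
$\epsilon_c\in\Q[G]$. The quotient $Z_c=Z/\ker c$ is obtained from
$\bar Z$ by adjoining a square root of $\prod y_{j,i}^{c_{j,i}}$.
Permutations of $y_{j,1},\dots,y_{j,28}$ preserve $\bar Z$, and they
identify $Z_c$ with the cover $Z_w$ defined by a square root of
\[\prod_{j=1}^r y_{j,1}\cdots y_{j,w_j}.\]
This cover depends only on $w$, and not on the codes. Let $H_w$ be the
anti-invariant part of $H(Z_w)$, and let $\delta_w\in H_w$ be the
projection of its positive real sphere. (For $w=0$ we take $Z_w=\bar Z$
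and $H_w=H(\bar Z)$.)

Pushing forward to $Z_c$ and then permuting gives an isomorphism of Hodge
structures
\[s_c:\epsilon_cH(Z)\to H_w.\]
It multiplies the intersection form by the degree of $Z\to Z_c$, which is a
power of $2$ depending only on $w$. Both $s_c$ and its inverse preserve
the lattices once $2$ is inverted. Since $s_c$ comes from a morphism of
families over $U$, it commutes with monodromy. It also takes the positive
real locus to the positive real locus. After changing its sign if
necessary, we thus have $s_c(\epsilon_c\delta)=\delta_w$.

Let $\Q[G]_w$ be the span of those $\epsilon_c$ which have weight vector
$w$. We obtain an isomorphism
\begin{equation}\label{decomp}
H_d(X,\Q)\ \cong\ \bigoplus_wH_w\otimes\Q[G]_w,\qquad
x\mapsto\sum_cs_c(\epsilon_cx)\otimes\epsilon_c.
\end{equation}
Give $\Q[G]$ the inner product for which $G$ is an orthonormal basis. The
$\epsilon_c$ are then orthogonal and of equal length. So the sum in
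\eqref{decomp} is orthogonal for the intersection form, and on each summand
that form is the tensor product form, multiplied by a constant depending
only on $w$ and $|G|$. Note also that for $g\in G$ and any Laurent
polynomial $f$ in the $u_j$, the isomorphism \eqref{decomp} sends
\begin{equation}\label{cycles}
g\,f(u)\,\delta\ \mapsto\ \sum_wf(u)\,\delta_w\otimes g_w,
\end{equation}
where $g_w$ is the orthogonal projection of $g$ to $\Q[G]_w$.

There is a similar decomposition for $X'$, with the same spaces $H_w$ but
with different subspaces $\Q[G]'_w$. Define a bijection $\beta:G\to G$ by
applying $\alpha$ in those factors for which $C_j\ne C'_j$, and the identity
in the others. The spaces $\Q[G]_w$ are the joint eigenspaces of the
operators $A^\pm$ belonging to the $r$ factors. By \eqref{cayley}, $\beta$
maps $\Q[G]_w$ isometrically onto $\Q[G]'_w$. Hence
\[\varphi=\bigoplus_w1\otimes\beta\ :\ H_d(X,\Q)\to H_d(X',\Q)\]
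is a Hodge isometry. As $q$ varies, it is an isomorphism of local systems
on $U$.

It remains to see that $\varphi$ is integral, and this may be checked at
the point $q$ used in section 4. In terms of the idempotents, the matrices
of $\beta$ and $\beta^{-1}$ have entries in $\Z[\frac12]$. So $\varphi$
identifies $L(X)$ with $L(X')$ after inverting $2$. On the other hand,
\eqref{cycles} shows that
\[\varphi(g\,f(u)\,\delta)=\beta(g)\,f(u)\,\delta'.\]
Since $\beta$ permutes the elements of $G$, we get
$\varphi(\Lambda)=\Lambda'$. By Lemma \ref{odd}, $\varphi$ identifies
$L(X)$ with $L(X')$ at the prime $2$ as well. We have proved the
following.

\begin{theorem}\label{hodge}
For any $\bC,\bC'\in\{C^+,C^-\}^r$ and every $q\in U$, there is an
isomorphism of polarized integral Hodge structures
\[H^d(X(\bC)_q,\Z)/{\rm torsion}\ \cong\ H^d(X(\bC')_q,\Z)/{\rm torsion}.\]
These form an isomorphism of variations of Hodge structure over $U$.
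\end{theorem}

\section{Birational maps}

To complete the argument, we show that the codes can be recovered from the
function field of $X=X(\bC)_q$, once the parameters $q_j$ have been
labelled. We recover in turn the group $G$, its decomposition into
factors, and the weights.

Recall that a birational map between smooth projective varieties with
trivial canonical bundle is an isomorphism in codimension one. So it acts
on prime divisors and on Picard groups.

\begin{lemma}\label{group}
$G$ is the group of all birational automorphisms of $X$ which act trivially
on $\Pic(X)$.
\end{lemma}

\begin{pf}
By Lemma \ref{top}, $\Pic(X)$ is torsion-free and is rationally spanned by
$G$-invariant divisors. So $G$ acts trivially on it.

For the converse, we claim that $D_v\cap X$ is the only member of its
linear system. A monomial section $\chi^e$ of $\cO_V(D_v)$ satisfies
$\langle v,e\rangle\ge-1$, and $\langle v',e\rangle\ge0$ for all other
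rays $v'$. Thus $e\in P\cap M$. But each vertex of $P$ takes the value
$-1$ on a whole facet of $P^\circ$, so $e=0$. Furthermore,
$H^1(V,K_V+D_v)$ is dual to $H^d(V,-D_v)$, which vanishes because
$H^{d-1}(\cO_{D_v})=H^d(\cO_V)=0$. So all sections on $X$ come from $V$,
and the claim follows.

A birational automorphism acting trivially on $\Pic(X)$ must therefore
preserve each $D_v\cap X$. It then multiplies each character $\chi^e$ by a
constant, and so it is a translation by some element of $T$. This
translation preserves $Z$, so it multiplies $1-W$ by a constant.
Comparing constant terms shows that it fixes every $y_{j,i}$, and hence
lies in $G$.
\end{pf}

From now on, suppose that $q_0,\dots,q_r$ are algebraically independent
over $\Q$. Let $K\subset\C$ be the algebraic closure of the field which
they generate, and let $E=K(X)$. The fixed field $E^G$ is $K(\bar X)$, and
the eigenspace for a character $c$ is $E_c=\chi^{c/2}E^G$.

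Denote by $x_1,\dots,x_{d+1}$ the functions $y_{j,i}$ with $i<n_j$. For
each $k$, the holomorphic $d$-form of $X$ (and of $\bar X$) can be written as
\begin{equation}\label{form}
\Omega=\pm\frac{\dlog x_1\wedge\dots\wedge\widehat{\dlog x_k}\wedge\dots
\wedge\dlog x_{d+1}}{x_k\,\partial W/\partial x_k}.
\end{equation}
The denominators which occur are the differences $y_{j,i}-y_{j,n_j}$.

To separate the factors of $G$, we let one parameter degenerate. Fix
$j\ge1$, and choose a non-archimedean absolute value on $K$ which is trivial
on $\Q(q_l:l\ne j)$ and has $|q_j|<1$. For each extension of it to $E$,
define
\[\|\Omega\|=\inf\ \max_a|h_a|,\]
where the infimum is over all expressions
$\Omega=\sum_ah_a\,\dlog f_{a,1}\wedge\dots\wedge\dlog f_{a,d}$ in
$\Omega^d_{E/K}$. Call an extension {\em essential} if it maximizes
$\|\Omega\|$.\footnote{This is Temkin's description \cite{Te} of the
skeleton of Kontsevich and Soibelman \cite{KS}. We use only the
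definition.} This notion depends only on $E/K$ and on the line spanned by
$\Omega$.

\begin{lemma}\label{factors}
A character $c$ has $c_j=0$ if and only if, for every essential absolute
value, $E_c$ contains an element of absolute value $1$.
\end{lemma}

\begin{pf}
Given any extension, let $R=\max|y_{l,i}|$. We have $R\ge1$, since $W=1$.
We claim that some difference $y_{l,i}-y_{l,n_l}$ has absolute value $R$.
Suppose not. If $R>1$, then for some $l$ all the $y_{l,i}$ have absolute
value $R$, which contradicts $|q_l|\le1$. If $R=1$, then for each $l$ the
$y_{l,i}$ have a common residue $\eta_l$. These residues satisfy
\[\eta_j=0,\qquad\eta_l^{n_l}=q_l\quad(l\ne j),\qquad\sum n_l\eta_l=1,\]
which contradicts algebraic independence. This proves the claim, and
\eqref{form} now gives $\|\Omega\|\le1/R\le1$.

Next we construct an extension with $\|\Omega\|=1$. Let $E_0\subset E$ be
the purely transcendental extension of $K$ generated by the $d$ variables
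$x_k$ other than $y_{0,1}$. Give $E_0$ a Gauss norm, as follows. The
variables $y_{j,1},\dots,y_{j,n-1}$ have radii slightly less than $1$ which
are multiplicatively independent modulo $|K^*|$, and all other variables
have radius $1$. We choose the radii close enough to $1$ that
$|y_{j,n}|<1$. Extend this norm to $E$ in any way.

The equation $W=1$ has the form $y+b/y=s$, with $y=y_{0,1}$ and
$b,s\in E_0$. The Laurent polynomial $s^2-4b$ has norm $1$, and
$E^G=E_0(\sqrt{s^2-4b})$. Thus $E$ is reached from $E_0$ by successively
adjoining square roots. At each step, either the new element $\sqrt h$
lies in the completion of the previous field, or else (since $|2|=1$) we
have
\[|a+a'\sqrt h|=\max(|a|,|a'\sqrt h|).\]
This has two consequences. First, $E^G$ has the same value group as $E_0$.
Second, the derivations $\partial_k=x_k\,\partial/\partial x_k$ of $E_0$,
which satisfy $|\partial_kf|\le|f|$, continue to satisfy this inequality on
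$E$. Contracting with the wedge product of these $d$ derivations, we
deduce from \eqref{form} that
\[\|\Omega\|\ \ge\ |y-b/y|^{-1}=|s^2-4b|^{-1/2}=1.\]

So the maximum of $\|\Omega\|$ is $1$, and every essential absolute value
has $R=1$. For $l\ne j$ we have $\prod_i|y_{l,i}|=1$, which then forces
$|y_{l,i}|=1$. Hence $|\chi^{c/2}|=1$ whenever $c_j=0$. If $c_j\ne0$, we
use the essential absolute value constructed above. By the choice of
radii, $|\chi^{c/2}|$ does not lie in the value group of $E^G$, and so no
element of $E_c$ has absolute value $1$.
\end{pf}

Finally, we recover the weights by counting branch divisors. For a
character $c$, choose $0\ne h\in E_c$. Let $b(c)$ be the number of
divisorial valuations of $E^G/K$ along which $\Omega$ has order zero and
$h^2$ has odd order. This number does not depend on the choice of $h$.

\begin{lemma}\label{weights}
For non-zero $c\in C_j$, the number $b(c)$ depends only on $r$, $n$, $m$
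and $\wt(c)$. It takes different values for the weights $12$ and $16$.
\end{lemma}

\begin{pf}
Since $\bar X$ is smooth and projective and $\Omega$ trivializes its
canonical bundle, the valuations along which $\Omega$ has order zero are
exactly the prime divisors of $\bar X$. Take $h^2=\chi^c$. By Lemma
\ref{top}, we must count the points $v\in P^\circ\cap\bar N$ which have
$\langle v,c\rangle$ odd and are not interior to facets.

Let $w=\wt(c)$. At a lattice point interior to a facet, exactly one of the
coordinates $a_i$ is $0$. One other coordinate in the same factor is then
$2$, and all the rest are $1$. So $2w(n-w)$ of these points have
$\langle v,c\rangle$ odd. Therefore
\[b(c)=\nu\cdot o(w)-2w(n-w),\]
where $\nu$ is the number of integer points in $\prod_{l\ne j}P_l^\circ$,
and $o(w)$ is the number of $a\in\Z_{\ge0}^n$ with sum $n$ for which
$a_1+\dots+a_w$ is odd.

Now $\binom{2n-1}n-2\,o(w)$ is the coefficient of $t^n$ in
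$(1+t)^{-w}(1-t)^{w-n}$. It follows that $o(w+1)-o(w)$ is the coefficient
of $t^{n-1}$ in
\[(1-t^2)^{-w-1}(1-t)^{-(n-2w-1)},\]
which is positive for $w\le15$. So the value of $b$ for weight $16$
exceeds the value for weight $12$ by at least $\nu-8n$. This is positive,
since $\nu\ge\binom{2n-1}n$.
\end{pf}

Suppose now that $X(\bC)_q$ and $X(\bC')_q$ are birational. Since $K$ is
algebraically closed, they are birational over $K$. The resulting
isomorphism of function fields $E\cong E'$ preserves $\Omega$ up to a
constant. By Lemma \ref{group} it conjugates one covering group to the
other. So it carries $E_c$ to $E'_{\theta(c)}$ for some isomorphism
\[\theta:\bigoplus C_j\to\bigoplus C'_j.\]
By Lemma \ref{factors}, $\theta$ respects each of the subgroups
$\{c_j=0\}$. Taking intersections, we find that $\theta(C_j)=C'_j$ for
each $j$. By Lemma \ref{weights}, these isomorphisms preserve weights.
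Lemma \ref{codes} then forces $\bC=\bC'$.

We can now put all of these varieties into a single family. Fix a sequence
$\bC$ in which $C^+$ and $C^-$ each occur $r/2$ times. It has
$\binom r{r/2}$ distinct rearrangements. If we transport the fan along
with the lattice, then rearranging the codes while keeping $q$ fixed has
the same effect as permuting $q_1,\dots,q_r$ while keeping the codes fixed.
Recall also that $m$ may be any odd integer with $m\ge rn$. Combining the
previous paragraph with Theorem \ref{hodge}, we obtain our main result.

\begin{theorem}
Let $r\ge2$ be even. For every sufficiently large odd $d$, there is a
reflexive polyhedron of dimension $d+1$ whose family of Calabi-Yau
hypersurfaces $\{X_q\}_{q\in U}$ has the following properties.
\begin{enumerate}
\item The $X_q$ are smooth, simply connected anticanonical hypersurfaces in
a smooth projective toric variety, with $h^{i,0}=0$ for $0<i<d$ and
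$h^{d-1,1}=r+1$. The family is locally complete at its general point.
\item Permuting $q_1,\dots,q_r$ does not change the isomorphism class of
the polarized Hodge structure on $H^d(X_q,\Z)/{\rm torsion}$.
\item If $q_0,\dots,q_r$ are algebraically independent over $\Q$, then
these permutations produce $\binom r{r/2}$ members of the family, no two
of which are birational.
\end{enumerate}
In particular, generic Torelli fails for Calabi-Yau hypersurfaces in toric
varieties, already for a family with three moduli, and the degree of the
period map of such families is unbounded.
\end{theorem}

\end{document}
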